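\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\bt}{\operatorname{bot}}

\title{Uniform set systems with a forbidden cross-intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two set systems are $t$-cross-avoiding if no member of the first meets a member of the second in exactly $t$ points. For fixed $a,b>t$ and large $n$, we bound the size of a system of $b$-sets that is $t$-cross-avoiding with a dense system of $a$-sets of given size. The bound has no error term, and only a pair of Hamming balls with opposite centres can attain it. We also show that such balls are the only pairs that maximize the product of the two sizes, or the number of disjoint pairs. This proves a conjecture of Gir\~ao and Snyder in exact form, for every $t$. The main step is a sharp trade-off between the numbers of cliques and independent sets, of any two orders, in a uniform hypergraph. It extends the theorem of Huang, Linial, Naves, Peled and Sudakov for graphs.
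\end{abstract}

\section{Introduction}

Write $[n]^{(r)}$ for the collection of $r$-element subsets of $[n]=\{1,\dots,n\}$. Throughout, $a,b,t$ are integers with $a,b>t\ge1$, and a \emph{pair} $(\mA,\mB)$ consists of set systems $\mA\subset[n]^{(a)}$ and $\mB\subset[n]^{(b)}$. The pair is \emph{$t$-cross-avoiding} if $|A\cap B|\ne t$ for all $A\in\mA$ and $B\in\mB$, and \emph{$t$-separated} if all these intersections have fewer than $t$ points. We write $d(\mA,\mB)$ for the number of $(A,B)\in\mA\times\mB$ with $A\cap B=\varnothing$, and $\mu(\mA)=|\mA|/\binom na$ and $\mu(\mB)=|\mB|/\binom nb$ for the two densities. Our subject is the trade-off between $|\mA|$ and $|\mB|$ in a $t$-cross-avoiding pair.

\subsection{Background}

For a single uniform set system, forbidding one intersection size is the Erd\H{o}s--S\'os problem. See Frankl and F\"uredi~\cite{FF} for fixed uniformity, and \cite{EKL,KZ} for later progress. For two systems, Frankl and R\"odl~\cite{FR} proved exponential bounds when the parameters are linear in $n$, and Dodos and Karamanlis~\cite{DK} extended these to sparser sets.

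When $a$, $b$ and $t$ are fixed, both systems can have positive density. Gir\~ao and Snyder~\cite{GS} studied this range for $a=b=r$. They defined $p(n,r,t)$ and $d(n,r,t)$ as the maxima of $|\mA||\mB|$ and $d(\mA,\mB)$ over $t$-cross-avoiding pairs, and $p^*(n,r,t)$ as the maximum of $|\mA||\mB|$ over $t$-separated pairs. They showed that the three functions agree asymptotically. They also determined them exactly for $t=1$ and large $n$, and asymptotically for $t=2$. For general $t$ they conjectured \cite[Conjecture 4.2]{GS} that the following construction is asymptotically optimal.

\begin{example}
Let $i,j\ge0$ with $i+j=t-1$, and let $[n]=X\cup Y$ be a partition. Put
\[
\mA_{X,i}=\{A\in[n]^{(a)}:|A\cap Y|\le i\},\qquad \mB_{X,j}=\{B\in[n]^{(b)}:|B\cap X|\le j\}.
\]
We call $(\mA_{X,i},\mB_{X,j})$ a \emph{ball pair}. It is $t$-separated. If $|X|=x$, then its two sizes are
\[
P_i(x)=\sum_{s\le i}\binom{x}{a-s}\binom{n-x}{s},\qquad Q_j(x)=\sum_{s\le j}\binom xs\binom{n-x}{b-s}.
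\]
We regard these as polynomials in a real variable $x$. If $x/n\to u$, the two densities tend to
\[
\alpha_i(u)=\sum_{s\le i}\binom as u^{a-s}(1-u)^s,\qquad \beta_j(u)=\sum_{s\le j}\binom bs u^s(1-u)^{b-s}.
\]
\end{example}

The cliques of order $a$ and the independent sets of order $b$ in a $t$-uniform hypergraph form a $t$-separated pair. For graphs, the trade-off between their densities was found by Huang, Linial, Naves, Peled and Sudakov~\cite{HLNPS}; see also Frankl, Kato, Katona and Tokushige~\cite{FKKT}. This is the source of the case $t=2$ in~\cite{GS}, where a hypergraph version is suggested as a route to the conjecture.

For $a=b$, the study of separated pairs is the vertex-isoperimetric problem for $r$-sets, raised by Bollob\'as and Leader~\cite{BL}. Christofides, Ellis and Keevash~\cite{CEK} proved an approximate inequality for it. Harper~\cite{Harper} solved a continuous limit of the corresponding problem for the Hamming graph.

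\subsection{Our Results}

Our main theorem describes the trade-off without an error term. As in Lov\'asz's form of the Kruskal--Katona theorem~\cite{Lovasz}, the size of $X$ is allowed to be a real number.

\begin{thm}\label{thm:main}
Let $a,b>t\ge1$ and $\eps>0$, and let $n\ge n_0(a,b,\eps)$. Suppose that $(\mA,\mB)$ is $t$-cross-avoiding and $\eps\le\mu(\mA)\le1-\eps$. Then either $(\mA,\mB)$ is a ball pair, or there are integers $i,j\ge0$ with $i+j=t-1$ and a real $x\in[0,n]$ such that
\[
|\mA|=P_i(x)\qquad\text{and}\qquad|\mB|<Q_j(x).
\]
\end{thm}

The same method identifies the extremal pairs for the problems of~\cite{GS}.

\begin{thm}\label{thm:product}
Let $a,b>t\ge1$ and $n\ge n_0(a,b)$. Every $t$-cross-avoiding pair that maximizes $|\mA||\mB|$, and every one that maximizes $d(\mA,\mB)$, is a ball pair. In particular, for $a=b=r$,
\[
p(n,r,t)=p^*(n,r,t)=\max\{P_i(x)Q_j(x):i+j=t-1,\ x\in\{0,\dots,n\}\}.
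\]
\end{thm}

Thus the conjecture of Gir\~ao and Snyder holds with no $o(1)$ term. The exact statement is new already for $t=2$.

For $\mA\subset[n]^{(r)}$, let $N_h(\mA)$ consist of the $r$-sets that meet some member of $\mA$ in at least $r-h$ points. Apply Theorem~\ref{thm:main} to $\mA$ and the complement of $N_h(\mA)$, with $t=r-h$, and use Vandermonde's identity. This gives an isoperimetric inequality at every distance.

\begin{cor}\label{cor:iso}
Let $1\le h<r$ and $\eps>0$, and let $n$ be large. If $\mA\subset[n]^{(r)}$ and $\eps\le\mu(\mA)\le1-\eps$, then there are an integer $0\le i<r-h$ and a real $x\in[0,n]$ with
\[
|\mA|=P_i(x)\qquad\text{and}\qquad|N_h(\mA)|\ge P_{i+h}(x),
\]
where the polynomials are taken with $a=r$.
\end{cor}

These results rest on the following hypergraph version of the theorem in~\cite{HLNPS}, together with a description of its extremal configurations. It holds for every $n$.

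\begin{thm}\label{thm:cliques}
Let $a,b>t\ge1$, and let $G$ be a $t$-uniform hypergraph on $n$ vertices. Then there are $i,j\ge0$ with $i+j=t-1$ and $u\in[0,1]$ such that $G$ has at most $\alpha_i(u)n^a/a!$ cliques of order $a$ and at most $\beta_j(u)n^b/b!$ independent sets of order $b$.
\end{thm}

This is asymptotically sharp at every clique density: take as edges the $t$-sets with at most $i$ points outside a set of size about $un$.

When $a=b$, we believe that the inequality in Theorem~\ref{thm:cliques}, and hence the asymptotic form of the conjecture, can also be extracted from Harper's work~\cite{Harper}. We do not use that work. Our argument covers $a\ne b$, and it gives the uniqueness of the optimum, on which the exact results depend.

As in~\cite{HLNPS}, we begin by shifting and passing to a continuous problem. We then examine the second variation at an optimum. The idea is borrowed from variational proofs of the Gaussian isoperimetric inequality~\cite{BBJ,MR}, where one tests stability against translations. Here we test against reparametrizations of the unit interval, and take a trace.

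\subsection{Organization and Notation}

Section~\ref{sec:cont} solves the continuous problem and proves Theorem~\ref{thm:cliques}. Section~\ref{sec:exact} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:product}, and Section~\ref{sec:final} lists some open problems.

The letters $i,j$ always denote nonnegative integers with $i+j=t-1$. The function $\alpha_i$ is an increasing bijection of $[0,1]$ and $\beta_j$ is a decreasing one, and both have nonzero derivative on $(0,1)$. Hence
\[
\Psi(\alpha)=\max_{i+j=t-1}\beta_j\big(\alpha_i^{-1}(\alpha)\big)
\]
is continuous and strictly decreasing, with $\Psi(0)=1$ and $\Psi(1)=0$. For a finite set $x$ of reals, $\tp(x)$ and $\bt(x)$ denote the sets of its $t$ largest and $t$ smallest elements. For sets of equal size, $z\le z'$ means that the inequality holds coordinatewise when both are listed in increasing order.

\section{Cliques and independent sets in hypergraphs}\label{sec:cont}

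Identify the $s$-element subsets of $(0,1)$ with the simplex $\Delta_s=\{0<z_1<\dots<z_s<1\}$. A \emph{down-set} is a set $H\subset\Delta_t$ such that $z\in H$ and $z'\le z$ imply $z'\in H$. Let $x$ and $y$ consist of $a$ and $b$ independent uniform points of $(0,1)$, and put $m=a-t$ and $m'=b-t$. Define
\[
\alpha(H)=\Pr[\tp(x)\in H]=\int_Hw_A,\qquad \beta(H)=\Pr[\bt(y)\notin H]=1-\int_Hw_B,
\]
where $w_A(z)=\frac{a!}{m!}z_1^m$ and $w_B(z)=\frac{b!}{m'!}(1-z_t)^{m'}$. The down-set
\[
H_{i,u}=\{z\in\Delta_t:|z\cap(u,1)|\le i\}
\]
has $\alpha(H_{i,u})=\alpha_i(u)$ and $\beta(H_{i,u})=\beta_j(u)$.

Up to measure $O(1/M)$, a down-set is a union of cells of the grid of side $1/M$. So every sequence of down-sets has a subsequence whose indicators converge in $L^1$ and almost everywhere. The limit is the indicator of a down-set, namely the lower limit of the subsequence.

\begin{thm}\label{thm:cont}
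Every down-set $H$ satisfies $\beta(H)\le\Psi(\alpha(H))$. If equality holds and $0<\alpha(H)<1$, then $H$ agrees almost everywhere with some $H_{i,u}$.
\end{thm}

\begin{proof}
The cases $\alpha(H)\in\{0,1\}$ are trivial. Fix a value in $(0,1)$ for $\alpha(H)$. By compactness, some down-set maximizes $\beta$ among those with this value. Let $H$ be any maximizer. It is enough to show that $H$ agrees almost everywhere with some $H_{i,u}$.

We first describe the boundary of $H$. For $z\in\Delta_{t-1}$ let
\[
f(z)=\sup\{v\in(0,1)\setminus z:z\cup\{v\}\in H\},
\]
with $\sup\varnothing=0$. Then $z\cup\{v\}$ lies in $H$ if $v<f(z)$, and does not if $v>f(z)$. The function $f$ is non-increasing, so the equation $f(z)=z_l$ has at most one solution on each line in direction $l$. Thus $f(z)\notin z$ for almost every $z$.

Let $W$ be the set of $z$ with $0<f(z)<1$ and $f(z)\notin z$. For $z\in W$ put $\hat z=z\cup\{f(z)\}\in\Delta_t$. Let $W_k$ be the part of $W$ on which $f(z)$ is the $k$-th smallest point of $\hat z$.

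\begin{claim}\label{cl:const}
Let $O\subset\Delta_t$ be open and connected. If $\hat z\notin O$ for almost every $z\in W$, then $1_H$ is almost everywhere constant on $O$.
\end{claim}
\begin{proof}
In a box contained in $O$, the function $1_H$ is constant on almost every axis-parallel segment. It is therefore almost everywhere constant on the box, and the claim follows by connectedness.
\end{proof}

In particular, $W$ has positive measure. Define finite measures on $W$ by $d\rho_A=w_A(\hat z)\,dz$ and $d\rho_B=w_B(\hat z)\,dz$. We attach a list $e$ of extra points to $z$. Under $\rho_A$ it consists of $m$ independent uniform points of $(0,\hat z_1)$. Under $\rho_B$ it consists of $m'$ independent uniform points of $(\hat z_t,1)$. We use the same symbols for the extended measures, and write $\Sigma h$ for the sum of a function $h$ over the points of $z$ and $e$.

Let $\mG$ be the space of Lipschitz functions $g$ on $[0,1]$ with $g(0)=g(1)=0$. If $\|g'\|_\infty<1$, then $v\mapsto v+g(v)$ is an increasing homeomorphism of $[0,1]$, and it carries $H$ to a down-set $H^g$. Changing variables gives
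\begin{equation}\label{eq:poly}
\alpha(H^g)=\E\Big[1_{\tp(x)\in H}\prod_{l=1}^a(1+g'(x_l))\Big],\qquad
\beta(H^g)=\E\Big[1_{\bt(y)\notin H}\prod_{l=1}^b(1+g'(y_l))\Big],
\end{equation}
where the points $x_l$ and $y_l$ are unsorted.

To expand these expressions, fix $x_2,\dots,x_a$. Let $z$ be the $t-1$ largest of these points and let $e$ be the other $m$. Up to a null set, $\tp(x)\in H$ exactly when $x_1$ and all points of $e$ lie below $f(z)$. Integrating over $x_1$ first, we find that for every bounded symmetric function $\varphi$,
\[
a\,\E\big[1_{\tp(x)\in H}\,g'(x_1)\,\varphi(x_2,\dots,x_a)\big]=\int g(f)\,\varphi(z,e)\,d\rho_A.
\]
The same argument gives
\[
b\,\E\big[1_{\bt(y)\notin H}\,g'(y_1)\,\varphi(y_2,\dots,y_b)\big]=-\int g(f)\,\varphi(z,e)\,d\rho_B.
\]
Therefore
\begin{equation}\label{eq:taylor}
\begin{aligned}
\alpha(H^g)&=\alpha(H)+\int g(f)\,d\rho_A+\frac12\int g(f)\,\Sigma g'\,d\rho_A+O(\|g'\|_\infty^3),\\
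\beta(H^g)&=\beta(H)-\int g(f)\,d\rho_B-\frac12\int g(f)\,\Sigma g'\,d\rho_B+O(\|g'\|_\infty^3).
\end{aligned}
\end{equation}

Let $g_0(v)=v(1-v)$. The numbers $\kappa_A=\int g_0(f)\,d\rho_A$ and $\kappa_B=\int g_0(f)\,d\rho_B$ are positive, and $\lambda=\kappa_B/\kappa_A$ will be our Lagrange multiplier. The first-order condition is an inequality, because part of the boundary can be pushed outwards while the rest stays fixed.

\begin{claim}\label{cl:first}
Let $g\in\mG$, and let $\chi\ge0$ be a bounded non-increasing function on $\Delta_{t-1}$. If $g\ge0$ or $\chi\equiv1$, then for each $k\in[t]$,
\[
\lambda\int_{W_k}g(f)\chi\,d\rho_A\le\int_{W_k}g(f)\chi\,d\rho_B.
\]
\end{claim}
\begin{proof}
Call the two integrals $I_A$ and $I_B$. For small $\eps>0$ the function $f_\eps=f+\eps g(f)\chi$ is non-increasing. Hence
\[
H_\eps=\{z\in\Delta_t:z_k<f_\eps(z\setminus\{z_k\})\}
\]
is a down-set, and $H_0=H$ almost everywhere. Integrating over $z_k$ first and using dominated convergence, we get
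\[
\alpha(H_\eps)=\alpha(H)+\eps I_A+o(\eps),\qquad \beta(H_\eps)=\beta(H)-\eps I_B+o(\eps).
\]

Now reparametrize $H_\eps$ by $sg_0$. By~\eqref{eq:poly}, the resulting values of $\alpha$ and $\beta$ are polynomials in $s$, whose coefficients tend to those for $H$ as $\eps\to0$. So some $s=-\eps I_A/\kappa_A+o(\eps)$ restores the value $\alpha(H)$. For this $s$ the value of $\beta$ is $\beta(H)+\eps(\lambda I_A-I_B)+o(\eps)$. The claim follows from the maximality of $H$.
\end{proof}

Take $\chi\equiv1$ and apply the claim to $g$ and $-g$. It follows that on each $W_k$ the function $f$ has the same distribution under $\lambda\rho_A$ as under $\rho_B$. In particular,
\begin{equation}\label{eq:mass}
\lambda\rho_A(W_k)=\rho_B(W_k)\qquad\text{for all }k\in[t].
\end{equation}
Let $\omega$ be the common distribution of $f$ on all of $W$. It is a finite nonzero measure on $(0,1)$, and our goal is to show that it is concentrated at one point.

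For $g,h\in\mG$ put
\[
\Gamma(g,h)=\lambda\int g(f)\,\Sigma h'\,d\rho_A-\int g(f)\,\Sigma h'\,d\rho_B.
\]
This bilinear form is symmetric. Indeed, the first integral equals $a(a-1)\E[1_{\tp(x)\in H}\,g'(x_1)h'(x_2)]$, and the second has a similar expression.

\begin{claim}\label{cl:second}
If $g\in\mG$ and $\int g\,d\omega=0$, then $\Gamma(g,g)\le0$.
\end{claim}
\begin{proof}
By~\eqref{eq:taylor} and the implicit function theorem, there is $s=O(\eps^2)$ such that reparametrizing by $\eps g+sg_0$ leaves $\alpha$ unchanged. The change in $\beta$ then equals the change in $\lambda\alpha+\beta$. The linear terms of this sum in~\eqref{eq:taylor} cancel, so the change is $\frac12\eps^2\Gamma(g,g)+O(\eps^3)$. It cannot be positive.
\end{proof}

We shall test $\Gamma$ against the tent functions $G_c(v)=\min(v,c)-cv$, for $0\le c\le1$. Their derivatives are $G_c'=1_{(0,c]}-c$. Let $N_c$ be the number of points of $z$ and $e$ in $(0,c]$. There are $a-1$ points in all under $\rho_A$, and $b-1$ under $\rho_B$. Hence
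\begin{equation}\label{eq:tent}
\Gamma(g,G_c)=\big(m-(a-b)c\big)\int g\,d\omega-E(g,c),
\end{equation}
where
\[
E(g,c)=m\int g\,d\omega-\lambda\int g(f)N_c\,d\rho_A+\int g(f)N_c\,d\rho_B.
\]
Apply Claim~\ref{cl:first} with $\chi(z)=|z\cap(0,c]|$ and sum over $k$. For $g\ge0$ this gives
\begin{equation}\label{eq:ER}
E(g,c)\ge R(g,c):=\lambda\int g(f)\,|e\cap(c,1)|\,d\rho_A+\int g(f)\,|e\cap(0,c]|\,d\rho_B\ge0.
\end{equation}
The function $R$ is jointly continuous in $c$ and in $g$, with the supremum norm. Put $\eta=\int G_c\,d\omega(c)$, which is positive on $(0,1)$.

\begin{claim}\label{cl:trace}
We have $R(\eta,c)=0$ for every $c$ in the support of $\omega$.
\end{claim}
\begin{proof}
Fix $M\ge2$ and put $c_l=l/M$ for $0<l<M$. Let $V\subset\mG$ consist of the functions that are linear between consecutive multiples of $1/M$. Give $V$ the inner product $\langle g,h\rangle=\int_0^1g'h'$, for which $\langle g,G_{c_l}\rangle=g(c_l)$. Let $h_l\in V$ be the hat function that equals $1$ at $c_l$ and $0$ at the other grid points. Then $(h_l)$ and $(G_{c_l})$ are dual bases of $V$.

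Put $\omega_l=\int h_l\,d\omega$ and $\eta_M=\sum_l\omega_lG_{c_l}$. Then $\langle g,\eta_M\rangle=\int g\,d\omega$ for all $g\in V$. By Claim~\ref{cl:second}, $\Gamma$ is negative semidefinite on the orthogonal complement of $\eta_M$ in $V$. Computing its trace on $V$, we obtain
\[
\sum_l\Gamma(h_l,G_{c_l})\le\frac{\Gamma(\eta_M,\eta_M)}{\langle\eta_M,\eta_M\rangle}
=\frac{\sum_l\omega_l\,\Gamma(\eta_M,G_{c_l})}{\int\eta_M\,d\omega}.
\]
Substitute~\eqref{eq:tent}. The term $\sum_l\omega_l(m-(a-b)c_l)$ appears on both sides and cancels. With~\eqref{eq:ER}, we are left with
\begin{equation}\label{eq:key}
\sum_l\omega_lR(\eta_M,c_l)\le\sum_l\omega_lE(\eta_M,c_l)\le\Big(\int\eta_M\,d\omega\Big)\sum_lE(h_l,c_l).
\end{equation}

Let $M\to\infty$. The measures $\sum_l\omega_l\delta_{c_l}$ converge weakly to $\omega$, and $\eta_M\to\eta$ uniformly. So the left side of~\eqref{eq:key} tends to $\int R(\eta,c)\,d\omega(c)$.

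On the right, no point of $z$ or $e$ equals $f(z)$, so $\sum_lh_l(f)N_{c_l}$ converges boundedly to $N_f$. On $W_k$ we have $N_f=m+k-1$ under $\rho_A$, and $N_f=k-1$ under $\rho_B$. Hence
\[
\sum_lE(h_l,c_l)\to\sum_{k=1}^t\Big(m\rho_B(W_k)-(m+k-1)\lambda\rho_A(W_k)+(k-1)\rho_B(W_k)\Big),
\]
which is zero by~\eqref{eq:mass}. Thus $\int R(\eta,c)\,d\omega(c)=0$, and the claim follows since $R$ is continuous and nonnegative.
\end{proof}

Let $c_-\le c_+$ be the extreme points of the support of $\omega$ in $[0,1]$. Since $m,m'\ge1$, the equation $R(\eta,c)=0$ forces $\hat z_1\le c\le\hat z_t$ for almost every $z\in W$. So almost every $\hat z$ lies outside
\[
O=\{z\in\Delta_t:z_1>c_-\}\cup\{z\in\Delta_t:z_t<c_+\}.
\]
Suppose that $c_-<c_+$. Then $O$ is the union of two intersecting convex open sets, so $1_H$ is almost everywhere constant on $O$ by Claim~\ref{cl:const}. Every point of $\Delta_t$ has a subset of $O$ of positive measure above it, and another below it. Hence $H$ is empty or all of $\Delta_t$, a contradiction.

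Therefore $f$ takes a single value $u$ almost everywhere on $W$. By Claim~\ref{cl:const}, $1_H$ is almost everywhere constant on each of the $t+1$ convex open sets on which $u\notin z$ and $|z\cap(u,1)|$ is fixed. As $H$ is a down-set with $0<\alpha(H)<1$, it agrees almost everywhere with some $H_{i,u}$.
\end{proof}

\subsection{From set systems to down-sets}

For a set $x\subset(0,1)$, write $\lceil nx\rceil=\{\lceil nv\rceil:v\in x\}$.

\begin{lem}\label{lem:shift}
Every $t$-separated pair is the first term of a finite sequence of $t$-separated pairs with the following properties. All terms have the same two sizes, and consecutive terms differ in $O(n^{a-1})$ $a$-sets and $O(n^{b-1})$ $b$-sets. For the last term $(\mA^*,\mB^*)$ there is a down-set $H$ such that, for all $x\in\Delta_a$ and $y\in\Delta_b$,
\[
\lceil nx\rceil\in\mA^*\ \Rightarrow\ \tp(x)\in H,\qquad \lceil ny\rceil\in\mB^*\ \Rightarrow\ \bt(y)\notin H.
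\]
\end{lem}
\begin{proof}
For $v<v'$, replace $v'$ by $v$ in each member of $\mA$, and $v$ by $v'$ in each member of $\mB$, whenever this produces a set of the right size that is not already in the system. This applies the usual shift to both $\mA$ and $\{[n]\setminus B:B\in\mB\}$. Being $t$-separated means that any two sets, one from each of these systems, share at least $a-t+1$ points. Shifts preserve this property; see~\cite{Frankl}. A shift affects only sets containing $v$ or $v'$.

Repeat while some shift changes $\mB$. We arrive at a pair in which $B\in\mB^*$ and $B'\ge B$ imply $B'\in\mB^*$. Let
\[
H=\{z\in\Delta_t:nz\le\tp(A)\text{ for some }A\in\mA^*\}.
\]
The first implication is clear. If the second fails, then $\bt(B)\le T=\tp(A)$ for some $A\in\mA^*$ and $B\in\mB^*$. Let $B'$ consist of $T$ and the $b-t$ largest elements of $[n]\setminus T$.

For each $v$, either $B'\cap[v]=T\cap[v]$, or $B'$ contains every element above $v$. In both cases $|B'\cap[v]|\le|B\cap[v]|$. Hence $B'\ge B$ and $B'\in\mB^*$. But $|A\cap B'|\ge t$, a contradiction.
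\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
Apply Lemma~\ref{lem:shift} to the pair $(\mA,\mB)$ formed by the cliques and the independent sets. The resulting down-set has $\alpha(H)\ge a!|\mA|/n^a$ and $\beta(H)\ge b!|\mB|/n^b$. By Theorem~\ref{thm:cont}, there are $i,j,u$ with $\alpha(H)=\alpha_i(u)$ and $\beta(H)\le\beta_j(u)$.
\end{proof}

\section{Exact results for $t$-cross-avoiding set systems}\label{sec:exact}

In this section we consider sequences of pairs indexed by an infinite set of values of $n$. We suppress the index, and all asymptotic notation refers to $n\to\infty$. Given $i,j$ and $X$, put $Y=[n]\setminus X$ and
\[
\mA^+=\mA\setminus\mA_{X,i},\quad\mA^-=\mA_{X,i}\setminus\mA,\quad\mB^+=\mB\setminus\mB_{X,j},\quad\mB^-=\mB_{X,j}\setminus\mB.
\]
Let $D(X)$ be the sum of the densities of these four systems.

\subsection{Pairs close to a ball pair}

We show first that, once $X$ is chosen well, any departure from a ball pair costs more than it gains.

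\begin{lem}\label{lem:local}
Fix $i,j$ and $u\in(0,1)$, and put $\lambda=-\beta_j'(u)/\alpha_i'(u)$. Suppose that $(\mA,\mB)$ is $t$-cross-avoiding, and that $D(X)=o(1)$ for some $X$ with $|X|=(u+o(1))n$. Then $X$ can be changed in $o(n)$ elements so that the following holds, with a constant $c>0$. For every sequence $\lambda_n\to\lambda$ and all large $n$,
\begin{equation}\label{eq:local}
\lambda_n\big(\mu(\mA)-\mu(\mA_{X,i})\big)+\mu(\mB)-\mu(\mB_{X,j})\le-c\,D(X).
\end{equation}
\end{lem}
\begin{proof}
We begin by choosing $X$. For $v\in[n]$, let $\deg_\mA(v)$ be the probability that $v$ forms a member of $\mA$ together with $a-1-i$ random points of $X$ and $i$ random points of $Y$. Define $\deg_\mB(v)$ in the same way, with $j$ points of $X$ and $b-1-j$ points of $Y$. All points are uniform and independent.

Couple the two experiments so that they share $j$ points of $X$ and $i$ points of $Y$. With probability $1-O(1/n)$ the two sets meet in exactly $t$ points. So $\deg_\mA(v)+\deg_\mB(v)\le1+o(1)$ for every $v$.

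Since $D(X)=o(1)$, the average of $\deg_\mA$ over $X$ and the average of $\deg_\mB$ over $Y$ are both $1-o(1)$. Replacing $X$ by $\{v:\deg_\mA(v)>1/2\}$ therefore moves $o(n)$ elements. It changes the degrees by $o(1)$, uniformly in $v$, and keeps $D(X)=o(1)$. For the new partition,
\begin{equation}\label{eq:deg}
\deg_\mA(v)\le\tfrac12+o(1)\ \text{ for }v\in Y,\qquad \deg_\mB(v)\le\tfrac12+o(1)\ \text{ for }v\in X.
\end{equation}

We shall prove that, for a constant $\theta<1$ and all large $n$,
\begin{equation}\label{eq:two}
\lambda\mu(\mA^+)\le\theta\mu(\mB^-)\qquad\text{and}\qquad\mu(\mB^+)\le\theta\lambda\mu(\mA^-).
\end{equation}
This is enough. Indeed, it gives $D(X)=O(\mu(\mB^-)+\lambda\mu(\mA^-))$, and it bounds the left side of~\eqref{eq:local} by $-(1-\theta)(\mu(\mB^-)+\lambda\mu(\mA^-))+o(D(X))$. By symmetry we need only prove the first inequality in~\eqref{eq:two}, and we may assume that $\mA^+\ne\varnothing$.

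Put $k=i+1$, $a'=a-k$ and $b'=b-j$. Then $j+k=t$, $a'>j$ and $b'>k$. Let $\mT$ be the collection of $t$-sets that have at least $k$ points in $Y$ and lie in a member of $\mA$. Put $\sigma=|\mT|/n^t$.

If $T\in\mT$ lies in $A\in\mA$, then adding any $b-t$ points of $Y\setminus A$ to $T$ gives a member of $\mB^-$. Also, every member of $\mA^+$ contains a member of $\mT$. Hence
\begin{equation}\label{eq:sigma}
\mu(\mA^+)=O(\sigma),\qquad\sigma=O(\mu(\mB^-))=o(1).
\end{equation}

\begin{claim}\label{cl:LW}
Fix $N>t$ and let $Z\subset[n]^N$. Suppose that, whichever entry is deleted from a tuple in $Z$, the remaining entries include all the elements of some member of $\mT$. Then $|Z|=o(\sigma n^N)$.
\end{claim}
\begin{proof}
Each of the $N$ projections of $Z$ along a coordinate has size $O(\sigma n^{N-1})$. The Loomis--Whitney inequality~\cite{LW} says that $|Z|^{N-1}$ is at most the product of these sizes. So $|Z|=O(\sigma^{N/(N-1)}n^N)$.
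\end{proof}

By the claim, the members of $\mA$ with more than $k$ points in $Y$ have density $o(\sigma)$. To deal with those that have exactly $k$, define $F:X^{a'}\times Y^k\to\{0,1\}$ by setting $F(\xi,\eta)=1$ when the entries of $(\xi,\eta)$ form a member of $\mA$. Let $\phi=\E F$, so that $\phi=O(\sigma)$. Let $\psi$ be the probability that the entries of a uniform element of $X^j\times Y^{b'}$ form a member of $\mB^-$. Then
\begin{equation}\label{eq:layers}
\mu(\mA^+)=(\pi_A+o(1))\phi+o(\sigma),\qquad\mu(\mB^-)\ge(\pi_B-o(1))\psi,
\end{equation}
where $\pi_A=\binom aku^{a'}(1-u)^k$ and $\pi_B=\binom bju^j(1-u)^{b'}$. Differentiating gives $\alpha_i'(u)=k\pi_A/(1-u)$ and $-\beta_j'(u)=b'\pi_B/(1-u)$. Thus
\begin{equation}\label{eq:lambda}
\lambda=\frac{b'\pi_B}{k\pi_A}.
\end{equation}

Define a function $K$ on $X^j\times Y^{b'}$ by
\[
K(\xi_1,\dots,\xi_j,\eta)=\E\,F(\xi_1,\dots,\xi_{a'},\eta_I).
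\]
Here $\xi_{j+1},\dots,\xi_{a'}$ are independent uniform points of $X$, and $I$ is a uniform $k$-subset of $[b']$.

Suppose that $K>0$ at a tuple whose entries are distinct, and let $B$ be the set of these entries. Then some $A\in\mA$ with $|A\cap Y|=k$ satisfies $A\cap Y\subset B$ and $B\cap X\subset A$. So $|A\cap B|=t$ and $B\in\mB^-$. The tuples with distinct entries contribute $(1-O(1/n))\phi$ to $\E K$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
(1-o(1))\phi^2\le\psi\,\E K^2.
\end{equation}

\begin{claim}\label{cl:norm}
Let $\theta_0=\max\{j/a',(k-1)/(b'-1)\}$, so that $\theta_0<1$. Then
\[
\E K^2\le\frac{1+\theta_0}2\cdot\frac k{b'}\,\phi+o(\sigma).
\]
\end{claim}
\begin{proof}
Take the orthogonal (Efron--Stein) decomposition of $F$ on its product space~\cite{ES}. Let $e_{r,s}$ be the total squared norm of the components that involve exactly $r$ of the $X$-coordinates and $s$ of the $Y$-coordinates. Then $\sum e_{r,s}=\phi$. As $F$ is symmetric in each group of coordinates,
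\[
\E K^2=\sum_{r,s}\frac{\binom jr}{\binom{a'}r}\cdot\frac{\binom ks}{\binom{b'}s}\,e_{r,s}.
\]
The coefficient of $e_{0,1}$ is $k/b'$. Every other coefficient with $s\ge1$ is at most $\theta_0k/b'$. It therefore suffices to prove that $\sum_re_{r,0}=o(\sigma)$ and $e_{0,1}\le\phi/2+o(\sigma)$.

The sum $\sum_re_{r,0}$ is the probability that $F(\xi,\eta)=F(\xi,\eta')=1$, for independent uniform $\xi,\eta,\eta'$. Since $a'>j$, the tuples $(\xi,\eta,\eta')$ with this property satisfy the hypothesis of Claim~\ref{cl:LW}. So the sum is $o(\sigma)$.

Next, $\E[F\mid\eta_1=v]=\deg_\mA(v)$, and so $e_{0,1}\le k\,\E_{v\in Y}\deg_\mA(v)^2$. Let $L$ be the set of $v\in Y$ with $\deg_\mA(v)>\sigma^{1/3}$. The average degree over $Y$ is $\phi=O(\sigma)$, so $|L|/|Y|=O(\sigma^{2/3})$. If $\nu$ counts the entries of $\eta$ that lie in $L$, then
\[
k\,\E_{v\in Y}\big[\deg_\mA(v)1_L(v)\big]=\E[F\nu]\le\phi+\E[\nu(\nu-1)]=\phi+O(\sigma^{4/3}).
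\]
By~\eqref{eq:deg}, the vertices in $L$ contribute at most $\phi/2+o(\sigma)$ to our bound on $e_{0,1}$. The other vertices contribute at most $k\sigma^{1/3}\phi=o(\sigma)$.
\end{proof}

Write the error term in Claim~\ref{cl:norm} as $\gamma^2\sigma$, where $0<\gamma=o(1)$. Either $\phi\le\gamma\sigma$, or this error is at most $\gamma\phi$ and we may divide~\eqref{eq:CS} by $\phi$. In both cases,
\[
\phi\le\Big(\frac{1+\theta_0}2+o(1)\Big)\frac k{b'}\,\psi+o(\sigma).
\]
Combining this with \eqref{eq:sigma}, \eqref{eq:layers} and \eqref{eq:lambda} gives $\lambda\mu(\mA^+)\le\big(\frac{1+\theta_0}2+o(1)\big)\mu(\mB^-)$, as required.
\end{proof}

\subsection{Stability}

Theorem~\ref{thm:cont} describes the nearly optimal pairs after shifting, and Lemma~\ref{lem:local} lets us undo the shifts. Keevash and Long~\cite{KL} pass from local to global stability along a sequence of compressions in a similar way.

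\begin{lem}\label{lem:stab}
Suppose that $(\mA,\mB)$ is $t$-cross-avoiding, with $\mu(\mA)\to\alpha$ and $\mu(\mB)\to\beta$. Then $\beta\le\Psi(\alpha)$. If equality holds and $0<\alpha<1$, then there are $i,j,u$ with $(\alpha,\beta)=(\alpha_i(u),\beta_j(u))$ such that, along a subsequence, $D(X)=o(1)$ for some $X$ with $|X|=(u+o(1))n$.
\end{lem}
\begin{proof}
We first reduce to separated pairs, as in \cite[Lemma 3.1]{GS}. If a $t$-set $T$ lies in some $B\in\mB$, then every member of $\mA$ containing $T$ meets $B\setminus T$. So there are only $O(n^{a-t-1})$ such members. Deleting them for every such $T$ removes $O(n^{a-1})$ sets and leaves a $t$-separated pair. We may therefore assume that $(\mA,\mB)$ is $t$-separated.

Apply Lemma~\ref{lem:shift}, and pass to a subsequence along which the down-sets converge to a down-set $H$. Then $\alpha(H)\ge\alpha$ and $\beta(H)\ge\beta$. By Theorem~\ref{thm:cont},
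\[
\beta\le\beta(H)\le\Psi(\alpha(H))\le\Psi(\alpha).
\]

Now suppose that $\beta=\Psi(\alpha)$ and $0<\alpha<1$. Then equality holds throughout. Thus $\alpha(H)=\alpha$, and $H$ agrees almost everywhere with some $H_{i,u}$. By Lemma~\ref{lem:shift}, apart from subsystems of density $o(1)$, the systems $\mA^*$ and $\mB^*$ lie in $\mA_{X,i}$ and $\mB_{X,j}$, where $X=[\lfloor un\rfloor]$. The limiting densities agree, so $D(X)=o(1)$ for the pair $(\mA^*,\mB^*)$.

Keep $i,j$ fixed, and call $\min_XD(X)$ the \emph{distance} of a pair. It changes by $O(1/n)$ at each step of the sequence in Lemma~\ref{lem:shift}. For any pair in that sequence, $D(X)=o(1)$ forces $\alpha_i(|X|/n)\to\alpha$, and hence $|X|/n\to u$. Put
\[
\gamma=|\mu(\mA)-\alpha|+|\mu(\mB)-\beta|+1/n,
\]
and let $\delta$ be $\sqrt\gamma$ plus the distance of $(\mA^*,\mB^*)$. Then $\delta=o(1)$. We claim that $(\mA,\mB)$ has distance at most $\delta$ for large $n$.

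If not, then for infinitely many $n$ some pair in the sequence has distance between $\delta$ and $\delta+O(1/n)$. Apply Lemma~\ref{lem:local} to these pairs. Let $X$ be the resulting set and put $u'=|X|/n$. By the mean value theorem, there is a sequence $\lambda_n\to\lambda$ with
\[
\lambda_n\big(\alpha_i(u)-\alpha_i(u')\big)+\beta_j(u)-\beta_j(u')=0.
\]
For this choice, the left side of~\eqref{eq:local} is $O(\gamma)$ in absolute value. Hence $D(X)=O(\gamma)$, which contradicts $D(X)\ge\delta\ge\sqrt\gamma$.
\end{proof}

\subsection{Proofs of the exact results}

As $n\to\infty$, the polynomials $P_i(un)/\binom na$ and $Q_j(un)/\binom nb$ in $u$ converge to $\alpha_i$ and $\beta_j$ uniformly on $[0,1]$, and so do their derivatives.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there are counterexamples for infinitely many $n$. We may assume that their densities converge to $(\alpha,\beta)$, where $0<\alpha<1$. By Lemma~\ref{lem:stab}, $\beta\le\Psi(\alpha)$.

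Suppose first that $\beta<\Psi(\alpha)$. Choose $i,j,u$ with $\alpha_i(u)=\alpha$ and $\beta_j(u)=\Psi(\alpha)$. There is a real $x=(u+o(1))n$ with $P_i(x)=|\mA|$, and then $|\mB|<Q_j(x)$ for large $n$. This is a contradiction.

So $\beta=\Psi(\alpha)$. Take $i,j,u$ from Lemma~\ref{lem:stab}, and then take $X$ from Lemma~\ref{lem:local}. Again choose $x=(u+o(1))n$ with $P_i(x)=|\mA|$. By the mean value theorem, there is a sequence $\lambda_n\to\lambda$ with
\[
\lambda_n\frac{P_i(x)-P_i(|X|)}{\binom na}+\frac{Q_j(x)-Q_j(|X|)}{\binom nb}=0.
\]
With this choice, \eqref{eq:local} becomes
\[
|\mB|\le Q_j(x)-c\,D(X)\binom nb.
\]
Thus either $|\mB|<Q_j(x)$, or $D(X)=0$ and $(\mA,\mB)$ is a ball pair. In neither case is it a counterexample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $J(\mA,\mB)$ be either $|\mA||\mB|$ or $d(\mA,\mB)$, divided by $\binom na\binom nb$. A given $a$-set meets only an $O(1/n)$ fraction of the $b$-sets, and vice versa. So in both cases $J=\mu(\mA)\mu(\mB)+O(1/n)$.

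Suppose that for infinitely many $n$ there is a maximizer of $J$ that is not a ball pair. We may assume that the densities converge to $(\alpha,\beta)$. Comparison with ball pairs shows that $\alpha\beta\ge\alpha'\Psi(\alpha')$ for every $\alpha'\in[0,1]$. By Lemma~\ref{lem:stab}, it follows that $\beta=\Psi(\alpha)$ and $0<\alpha<1$.

Take $i,j,u$ from that lemma, and $X$ from Lemma~\ref{lem:local}. Since $u$ maximizes $\alpha_i\beta_j$, we have $\lambda=\beta/\alpha$.

Transform $(\mA_{X,i},\mB_{X,j})$ into $(\mA,\mB)$ by adding or removing one set at a time. An $a$-set changes $J$ by $\pm(\beta+o(1))/\binom na$, and a $b$-set changes it by $\pm(\alpha+o(1))/\binom nb$. Hence, by~\eqref{eq:local},
\begin{align*}
J(\mA,\mB)-J(\mA_{X,i},\mB_{X,j})
&=\beta\big(\mu(\mA)-\mu(\mA_{X,i})\big)+\alpha\big(\mu(\mB)-\mu(\mB_{X,j})\big)+o(D(X))\\
&\le-(\alpha c-o(1))D(X).
\end{align*}
Maximality forces $D(X)=0$ for large $n$, a contradiction. Finally, ball pairs are $t$-separated, so $p(n,r,t)=p^*(n,r,t)$ for large $n$.
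\end{proof}

\section{Final Remarks and Open Problems}\label{sec:final}

Gir\~ao and Snyder also asked \cite[Question 4.3]{GS} whether every $\mA\subset[n]^{(3)}$ of size $\binom x3$ satisfies $|N_1(\mA)|\ge\binom x3+\binom x2(n-x)$. The right side is $P_1(x)$. For $\eps\le\mu(\mA)\le1-\eps$ and large $n$, Corollary~\ref{cor:iso} gives
\[
|N_1(\mA)|\ge\min\{P_1(x),P_2(x')\},\qquad\text{where }P_1(x')=|\mA|.
\]
The second term cannot be omitted. At $x=0.9n$ the two terms correspond to densities of about $0.972$ and $0.960$, and the system $\mA_{X,1}$ attains the second. So the answer to their question is negative in general. In this range of densities it is positive whenever the first term is the smaller one.

Theorem~\ref{thm:product} reduces $p(n,r,t)$ to a comparison of $t$ explicit polynomials. It is expected in~\cite{GS} that the best choice has $|i-j|\le1$. This is automatic for $t\le2$, but we have not carried out the comparison for all $r$ and $t$.

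Our proofs use compactness and give no explicit value of $n_0$. For separated pairs, it may be that no assumption on $n$ or on the densities is needed.

\begin{qn}
Let $(\mA,\mB)$ be a $t$-separated pair of nonempty set systems, with $n$ arbitrary. Must there be $i,j\ge0$ with $i+j=t-1$, and a real $x$ with $a-i-1\le x\le n-b+j+1$, such that $|\mA|\le P_i(x)$ and $|\mB|\le Q_j(x)$?
\end{qn}

Theorem~\ref{thm:cliques} gives such a statement with the binomial tails $\alpha_i$ and $\beta_j$ in place of $P_i$ and $Q_j$, for every $n$. It loses only a factor $1+o(1)$ when $a,b=o(\sqrt n)$. The case in which $a$ and $b$ are linear in $n$ seems to need a discrete version of the trace argument in Claim~\ref{cl:trace}.

\end{document}
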